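# Can the XGBoost Algorithm Attain the Minimax Rate?

Claude

*Autonomous unpublished manuscript*

## Abstract

Ki and Guntuboyina (2026) identified the function class underlying the XGBoost objective and showed that least squares over this class converges at rate $n^{-2/3}$, up to logarithms. They asked whether the greedy XGBoost algorithm does as well. We prove that it does, under an explicit choice of its options: dropout, row and column subsampling, a cap on leaf weights, and refitting of leaves on all rows. Split thresholds are found by the usual greedy scan, and we assume nothing about the quality of the resulting trees. For interactions of any order $m\ge2$, trees of depth $m+1$ and polynomially many rounds give risk $O(n^{-2/3}(\log n)^{(2m-1)/3})$, which is the minimax order. The proof rests on two mechanisms. Dropout turns the penalty on each new tree into a penalty on the whole ensemble. Row subsampling, acting on the observation noise, lets greedy trees find interactions that no single split reveals. The default settings of XGBoost are not covered.

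## 1 Introduction

Suppose we observe covariates $\mathbf x^{(i)}\in[0,1)^d$ and responses $y_i=f^*(\mathbf x^{(i)})+\xi_i$ for $i=1,\dots,n$. XGBoost (Chen and Guestrin, 2016) estimates $f^*$ by a sum $f$ of regression trees with leaf-weight vectors $\mathbf w_k$. With the $L^1$ leaf penalty, its objective is
$$F=\frac12\sum_{i=1}^n\big(y_i-f(\mathbf x^{(i)})\big)^2+\alpha\sum_k\|\mathbf w_k\|_1 .\tag{1}$$

Ki and Guntuboyina (2026) showed that minimizing (1) over trees of depth $s$ amounts to penalized regression over an infinite-dimensional class $\mathcal F^{d,s}_{\infty-\mathrm{ST}}$, with a complexity measure $V^{d,s}_{\infty-\mathrm{XGB}}$ comparable to Hardy–Krause variation. Write $m=\min(s,d)$. They bounded the risk of least squares over
$$\mathcal F(V)=\{f\in\mathcal F^{d,s}_{\infty-\mathrm{ST}}:V^{d,s}_{\infty-\mathrm{XGB}}(f)\le V\}$$
by $O(n^{-2/3}(\log n)^{4(m-1)/3})$. Their main open problem was whether the algorithm, as opposed to the exact minimizer, is minimax optimal.

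There are two obstacles. First, a tree is grown one split at a time, and an interaction with vanishing marginals gives no indication of where the first splits should go. Second, boosting ordinarily never removes a tree. Each mistake is corrected by adding more trees, so the total leaf weight may greatly exceed the complexity of $f^*$.

We show that existing options of XGBoost overcome both obstacles.

1. **Greedy trees find hidden interactions (Theorem 1).** Suppose the residuals have a large sum on some box involving $m$ coordinates. A greedy tree of depth $m+1$, grown on a random subsample, then has a leaf with a large residual sum, with probability at least $n^{-C}$.
2. **The algorithm is minimax optimal (Theorem 2).** With any fixed subsampling rate in $(0,1)$, polynomially many rounds give the bound that Ki and Guntuboyina proved for exact least squares. With a rate that decreases logarithmically, they give the minimax order $n^{-2/3}(\log n)^{(2m-1)/3}$.
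3. **The algorithm minimizes its objective (Theorem 3).** The value of (1) that it reaches is within statistical precision of the global minimum.

Earlier analyses of boosting mostly avoid greedy tree growth. Bühlmann and Yu (2003) obtain minimax rates with linear smoothers, and Zhang and Yu (2005) assume nearly exact optimization over the base class. Zozoulenko et al. (2026) allow greedy trees, but their optimization bounds depend on quantities measuring how good those trees are. Fang, Tan and Hooker (2025) study dropout under the assumption that tree structures are independent of the responses. Schuler, Li and van der Laan (2022) obtain the rate $n^{-2/3}$, up to logarithms, by adding a lasso fit over the boosted trees. On the negative side, Tan, Klusowski and Balasubramanian (2024) show that greedy trees and forests learn pure interactions poorly in high dimensions.

Shrinking the current fit at each step is a classical way to obtain $L^1$ regularization (Barron et al., 2008; Freund, Grigas and Mazumder, 2017), and our treatment of dropout builds on this idea. Our noise bound uses the projection argument of Dalalyan, Hebiri and Lederer (2017), which Ortelli and van de Geer (2021) applied to Vitali variation. The main new ingredient is Theorem 1.

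Section 2 specifies the class and the algorithm. Sections 3 and 4 treat dropout and greedy search, Section 5 gives the risk bounds, and Section 6 discusses their scope. The proofs are in the Appendix.

## 2 The Function Class and the Algorithm

We identify a function with its vector of values at the design points, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the unnormalized Euclidean norm and inner product. A *box* is a set $R=\prod_j[l_j,u_j)\subseteq[0,1)^d$. Its volume is $|R|$, and $\sum_R$ denotes summation over the $i$ with $\mathbf x^{(i)}\in R$. Throughout, $\ell=\log n$ and $m=\min(s,d)\ge2$.

### 2.1 The Function Class

The class $\mathcal F^{d,s}_{\infty-\mathrm{ST}}$ consists of the functions
$$f(\mathbf x)=c+\sum_{0<|L|+|U|\le s}\int\prod_{j\in L}\mathbf 1(x_j\ge l_j)\prod_{j\in U}\mathbf 1(x_j<u_j)\,d\nu_{L,U}(\mathbf l,\mathbf u),$$
where $L,U\subseteq\{1,\dots,d\}$ and the $\nu_{L,U}$ are finite signed measures. The complexity $V^{d,s}_{\infty-\mathrm{XGB}}(f)$ is the infimum of $\sum\|\nu_{L,U}\|_{\rm TV}$ over these representations.

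Let $\mathcal R$ be the set of boxes that constrain at most $m$ coordinates, including the whole cube. Define the seminorm
$$V_{\mathcal R}(f)=\inf\Big\{\|\mu\|_{\rm TV}:f=c+\int_{\mathcal R}\mathbf 1_R\,d\mu(R)\Big\}.$$
Then $V_{\mathcal R}\le V^{d,s}_{\infty-\mathrm{XGB}}$. Our upper bounds use no other property of the class.

### 2.2 The Algorithm

The parameters are a depth $D$, a learning rate $\eta$, penalties $\alpha$ and $\lambda$, a cap $\delta$, a subsampling rate $q$ and a dropout rate $\rho$. A leaf with $H$ observations and residual sum $G$ has score
$$\Phi(G,H)=\max_{|w|\le\delta}\Big\{Gw-\tfrac12(H+\lambda)w^2-\alpha|w|\Big\}.\tag{2}$$
Start from the constant $f=\bar y$, which is never dropped, and repeat the following round $K$ times.

1. **Dropout.** Drop each existing tree independently with probability $\rho$. Let $u$ be the sum of the dropped trees, and compute the residuals of $f-u$.
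2. **Subsampling.** Put each row in a set $S$ independently with probability $q$. Draw a uniformly random set of $m$ features.
3. **Greedy growth.** At each node of depth less than $D$, draw one of these features uniformly. Using the rows of $S$ in the node, scan the midpoints between consecutive values of that feature. The gain of a split is the sum of the children's scores minus the parent's score. Split at the threshold of largest gain if that gain is positive, breaking ties to the left.
4. **Leaf weights.** Give each leaf the maximizer in (2), computed from all rows in that leaf. Call the resulting tree $f_{\rm new}$.
5. **Update.** If no tree was dropped, add $\eta f_{\rm new}$. Otherwise restore the dropped trees multiplied by $1/(1+\eta)$, and add $\eta f_{\rm new}/(1+\eta)$.

Denote the output by $\hat f_K$. In the XGBoost documentation, steps 1 and 5 correspond to DART (Rashmi and Gilad-Bachrach, 2015) with `normalize_type=forest`. Steps 2 and 3 correspond to the exact greedy method with `subsample` (Friedman, 2002), `colsample_bytree` and `colsample_bynode`. Step 4 corresponds to the `refresh` updater, and $\delta$ to `max_delta_step`. We analyze the procedure as defined above, in exact arithmetic.

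### 2.3 Assumptions and Tuning

The covariates are i.i.d. with a density $p_0$ that is bounded above and bounded away from zero on $[0,1)^d$. The errors are i.i.d., independent of the covariates, centered and sub-Gaussian, with positive variance.

Fix $D\ge m+1$, $\eta\in(0,1]$, $q_0\in(0,1)$ and $\nu\in[0,m-3/2]$. Take any $\lambda\in[0,n]$, and set
$$q=q_0\ell^{-\nu},\qquad \alpha=n^{1/3}\ell^{(2m+2\nu+1)/6},\qquad\delta=n^{-2}.\tag{3}$$
The target for the unnormalized squared error is $E_0=n^{1/3}\ell^{(4m-4-2\nu)/3}$. Direct calculation gives
$$E_0=n\ell^{2m-1}/\alpha^2,\qquad \sqrt{\ell/q}\,(nE_0)^{1/4}=\alpha/\sqrt{q_0},\qquad\alpha\le E_0.\tag{4}$$
Constants $c,C$ may depend on $d,s,V$, the fixed parameters, the density bounds and the error law. All statements are for sufficiently large $n$.

## 3 Dropout and the XGBoost Objective

Consider one round. Let $f$ be the current ensemble, $r=y-f$ its residual vector and $W=\sum_k\|\mathbf w_k\|_1$ its total leaf weight. Then $F=\frac12\|r\|^2+\alpha W$ and $V_{\mathcal R}(f)\le W$. If the dropped trees have total leaf weight $W_u$, removing them changes $F$ by
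$$\Delta=\langle r,u\rangle+\tfrac12\|u\|^2-\alpha W_u.$$
Let $\Gamma\ge0$ be the smaller of $1$ and the sum of the leaf scores in step 4. Put $\theta=\eta/(1+\eta)$. The following lemma is proved in Appendix A.1.

**Lemma 1.** *For any data, the objective after the round is at most $F+\theta(\Delta-\Gamma)$. If the ensemble has at most $\sqrt n/\rho$ trees then, conditionally on the data and the past,*
$$\mathbb E\Delta\le\rho\big(\langle r,f-\bar y\rangle-\tfrac34\alpha W\big),\qquad \mathbb E\Delta^2\le C\rho n^{-1/2}W(1+\|r\|^2).\tag{5}$$

Thus a poorly chosen tree does no harm, and dropout lowers the objective on average when $W$ is too large. It remains to show that useful trees occur often enough.

## 4 What Greedy Trees Can Find

For a residual vector $r$, write
$$G(R)=\sum\nolimits_Rr_i,\qquad M(r)=\max_{R\in\mathcal R}|G(R)|.$$
A leaf $R$ receives nonzero weight exactly when $|G(R)|>\alpha$. The next result is proved in Appendix A.3.

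**Theorem 1.** *There is an event $\Omega$ of probability at least $1-n^{-10}$, determined by the covariates and errors, with the following property. For all $\epsilon,C_0>0$ there is a $C$ such that, on $\Omega$, if $e=f-f^*$ and $r=y-f$ satisfy*
$$\|e\|^2+\alpha V_{\mathcal R}(e)\le C_0n\qquad\text{and}\qquad M(r)>\epsilon\|e\|^2+CE_0,$$
*then steps 2 and 3, applied to $r$, produce a leaf $R$ with $|G(R)|\ge2\alpha$ with probability at least $n^{-C}$.*

The statement is uniform in $f$, so it applies to every ensemble of this size that the algorithm may produce.

The proof uses subsamples whose membership is slightly correlated with the signs of the errors. Such a subsample behaves as though a signal of our choosing had been added to the residuals. At polynomial cost in probability, this signal steers each split into a prescribed window, of width $\omega\approx n^{-1/3}$ once the fit is near the target accuracy.

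That precision alone is insufficient, since a jump must be located to within about $n^{-2/3}$. However, the last coordinate on a path is searched greedily, without any restriction to a window. Letting each coordinate be last in turn leaves only an error supported on the intersection of *two* windows, which has volume of order $\omega^2$. The same cancellation underlies blending interpolation (Gordon, 1971).

## 5 Minimax Risk

The following two theorems are proved in Appendix A.4.

**Theorem 2.** *Under the assumptions and tuning of Section 2.3, there is a $C$ such that, whenever $0<\rho\le n^{-C}$ and $(\log n)^2\le\rho K\le\sqrt n$,*
$$\sup_{f^*\in\mathcal F(V)}\mathbb E\|\hat f_K-f^*\|_{L^2(p_0)}^2\le Cn^{-2/3}(\log n)^{(4m-4-2\nu)/3}.$$
*The exponent of the logarithm is $4(m-1)/3$ for $\nu=0$ and $(2m-1)/3$ for $\nu=m-3/2$.*

Taking $\rho=n^{-C}$ gives polynomial running time. The tuning (3) involves neither $V$ nor the noise level. Taking $\rho=n^{-\log\log n}$ removes the need to know them at all.

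**Theorem 3.** *Under the same conditions, let $F_K$ be the value of (1) after $K$ rounds. Uniformly over $f^*\in\mathcal F(V)$,*
$$\mathbb E\Big[F_K-\inf_f\big\{\tfrac12\|y-f\|^2+\alpha V_{\mathcal R}(f)\big\}\Big]\le CE_0.$$

The infimum here is no larger than the minimum of (1) over all ensembles of trees of depth $s$.

**Remark (optimality).** Suppose the errors are Gaussian and $V>0$. Theorem 5 of Ki and Guntuboyina (2026) shows that the choice $\nu=m-3/2$ is optimal to within a factor $(\log n)^{1/3}$. Known results remove this factor, as follows.

- The $m$-parameter Brownian sheet satisfies $-\log\mathbb P(\|B\|_\infty\le\varepsilon)\asymp\varepsilon^{-2}\log^{2m-1}(1/\varepsilon)$. This is due to Talagrand (1994) for $m=2$ and to Bilyk, Neumayer and Ullrich (2026, Theorem 1.1) in general.
- By the equivalence of Blei, Gao and Li (2007), the distribution functions on $[0,1]^m$ therefore have $L^2$ metric entropy $H(\varepsilon)\asymp\varepsilon^{-1}\log^{m-1/2}(1/\varepsilon)$.
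- By Yang and Barron (1999), the minimax regression risk over this bounded class has order $\varepsilon_n^2$, where $n\varepsilon_n^2\asymp H(\varepsilon_n)$.

These distribution functions, multiplied by $V$, lie in $\mathcal F(V)$. Hence no estimator improves on the order $n^{-2/3}(\log n)^{(2m-1)/3}$.

## 6 Discussion

### 6.1 The Role of the Noise

The assumption of positive error variance cannot be dropped. Take a uniform design, no noise, and $f^*=n^{-1/6}\operatorname{sgn}(x_1-\frac12)\operatorname{sgn}(x_2-\frac12)$. Given any one coordinate, the responses have independent symmetric signs. By Hoeffding's inequality, with high probability every sum examined at the root during polynomially many rounds is $O(n^{1/3}\sqrt\ell)=o(\alpha)$. No split is then made, and the risk has order $n^{-1/3}$. Under the tuning (3), the greedy search needs the noise in order to explore.

### 6.2 Other Settings of XGBoost

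Theorem 2 concerns a particular configuration, and each of its options has a role in the proof. Dropout controls the total leaf weight. Refitting ensures that subsampling noise affects the choice of leaves but not their weights. The cap, the single feature per node and the extra level of depth allow the splits to be controlled.

The theorem says nothing about the default configuration, or about leaf weights computed only from the subsample. The exponent in the number of rounds is also large, so the result should not be read as practical tuning advice.

## Appendix A: Proofs

The notation $\tilde O$ hides powers of $\ell$. Boxes cut out at most $n^C$ distinct subsets of the data, and we use this freely in union bounds.

### A.1 Proof of Lemma 1

Expanding the square leaf by leaf shows that adding $f_{\rm new}$ to the ensemble $f-u$ lowers the objective by at least the sum of the leaf scores. So $f-u+f_{\rm new}$ has objective at most $F+\Delta-\Gamma$.

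The updated ensemble is a convex combination of $f$ and $f-u+f_{\rm new}$, and its total leaf weight is the same combination of theirs. The second ensemble has coefficient $\theta$ if a tree was dropped. Otherwise it has coefficient $\eta\ge\theta$, and $\Delta=0$. Convexity gives the first claim.

The variable $W_u$ is a sum of independent terms in $[0,2^D\delta]$, with mean $\rho W\le Cn^{-3/2}$. Expanding its powers gives
$$\mathbb EW_u^k\le C\rho Wn^{-3(k-1)/2},\qquad k=2,4.$$
Moreover, $\mathbb Eu=\rho(f-\bar y)$ and $\|u\|\le\sqrt nW_u$. The first bound in (5) follows. The second follows from $|\Delta|\le(\sqrt n\|r\|+\alpha)W_u+nW_u^2/2$. ∎

### A.2 The Event $\Omega$

Define the bounded variables
$$\psi_i=\frac{\operatorname{sgn}\xi_i-\mathbb E\operatorname{sgn}\xi_i}{p_0(\mathbf x^{(i)})\,\mathbb E|\xi_i|}.$$
Given the design, $\psi_i$ is centered and $\xi_i\psi_i$ has mean $1/p_0(\mathbf x^{(i)})$.

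**Lemma 2.** *On an event $\Omega$ of probability at least $1-n^{-10}$, we have $\max_i|\xi_i|\le C\sqrt\ell$ and $|\bar\xi|\le1$, and the following hold for all boxes $R$ and all $e$ with $V_{\mathcal R}(e)<\infty$:*

- *(a) $\sum_R(1+\xi_i^2)\le C(n|R|+\ell)$ and $\big|\sum_R\xi_i\psi_i-n|R|\big|\le C\sqrt{n\ell}$;*
- *(b) $|\langle\xi,e\rangle|\le\frac14\|e\|^2+\frac14\alpha V_{\mathcal R}(e)+CE_0$;*
- *(c) $|\sum_R\psi_ie_i|\le C\ell^m\big(n^{1/3}\|e\|+n^{1/6}V_{\mathcal R}(e)\big)$;*
- *(d) $n\|e\|^2_{L^2(p_0)}\le C\|e\|^2+n^{1/5}V_{\mathcal R}(e)^2$.*

*Proof.* The bounds on $\max_i|\xi_i|$ and $\bar\xi$ are standard. For (a), apply Bernstein's inequality to boxes with corners on the grid of mesh $1/n$, and sandwich a general box between two such boxes.

Take an integer $L$ with $n^{1/4}\le2^L\le n^{9/10}$. Let $\mathcal H_L$ be spanned by the constant and the orthonormal tensor Haar functions that involve at most $m$ coordinates and have support of volume at least $2^{-L}$. Both $\dim\mathcal H_L$ and the pointwise sum of squares of these basis functions are at most $C2^L\ell^{m-1}$.

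There are $O((k+1)^{m-1})$ support shapes of volume $2^{-k}$. For each shape, the indicator of a box in $\mathcal R$ has at most $2^m$ nonzero coefficients, each of size at most $2^{-k/2}$. Its projection onto $\mathcal H_L$ is therefore bounded by $C\ell^m$ and has squared $L^2$ error at most $C2^{-L}\ell^{m-1}$.

Let $\phi_R$ be this projection, taken after rounding $R$ to the grid. By (a), rounding affects at most $C\ell$ observations. Bernstein's inequality then gives, simultaneously for $R\in\mathcal R$,
$$\|\mathbf 1_R-\phi_R\|^2+n\|\mathbf 1_R-\phi_R\|^2_{L^2(p_0)}\le Cn2^{-L}\ell^{m-1}.\tag{6}$$

Condition on the design, and let $\Pi$ be the Euclidean projection onto the evaluations of $\mathcal H_L$. If $e=c+\int\mathbf 1_R\,d\mu$, then for any vector $\zeta$,
$$\langle\zeta,e\rangle=\langle\Pi\zeta,e\rangle+\int\langle\zeta,(I-\Pi)\mathbf 1_R\rangle\,d\mu(R).$$
Suppose $\zeta$ has independent centered sub-Gaussian entries. The usual bound on $\|\Pi\zeta\|$, together with (6) and a union bound, gives for all $e$
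$$|\langle\zeta,e\rangle|\le C(2^L\ell^{m-1})^{1/2}\|e\|+C(n2^{-L}\ell^m)^{1/2}V_{\mathcal R}(e).$$
The failure probability can be made any fixed negative power of $n$. For (b), take $\zeta=\xi$ and $2^L$ a large multiple of $n\ell^m/\alpha^2$, and use (4). For (c), take $\zeta=\psi\mathbf 1_R$ and $2^L\asymp n^{2/3}$, with a union bound over $R$.

For (d), take $2^L\asymp n^{9/10}$. The matrix Chernoff inequality (Tropp, 2012) and the pointwise bound on the basis give $n\|\phi\|_{L^2(p_0)}^2\le C\|\phi\|^2$ for all $\phi\in\mathcal H_L$. Apply this to $\phi=c+\int\phi_R\,d\mu$, and bound $e-\phi$ in both norms by (6). ∎

### A.3 Proof of Theorem 1

Fix data in $\Omega$ and a function $f$ satisfying the first hypothesis, so that $r=\xi-e$. It suffices to treat small $\epsilon$, and to prove the theorem with a fixed multiple of $\epsilon$ in place of $\epsilon$. Put
$$E=\|e\|^2+E_0,\quad\omega=\epsilon\sqrt{E/n},\quad N=a\sqrt{nq\ell},\quad\kappa=\tau\sqrt\omega,\quad h=N\kappa/q.$$
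Here $\tau=1/(200C_*)$, where $C_*$ is a large absolute constant fixed in Step 5. The large constant $a$ is chosen last. For small $\epsilon$ we have $n^{-1/3}\le\omega\le1/(100m)$.

By (4), $h=a\tau\sqrt{\epsilon/q_0}\,\alpha(E/E_0)^{1/4}$. For large $a$, using $\alpha\le E_0$ and Young's inequality, we obtain
$$2^{D+1}\alpha\le h\le\epsilon E+C_{a,\epsilon}E_0.\tag{7}$$

Write $G_S(R)$ for the residual sum over the rows of $S$ in $R$. When a box $A$ and a coordinate $j$ are understood, we abbreviate $X(A\cap\{x_j<t\})$ to $X(t)$ for any set function $X$.

**Step 1: The split rule.** Consider a node $A$ of depth less than $D$, with feature $j$. Put $P(t)=G_S(t)$, and suppose $|P(1)|\ge2\alpha$. The *excess* at $t$ is the distance from $P(t)$ to the interval with endpoints $0$ and $P(1)$. We use two facts.

- **(S1)** If the largest excess is greater than $1$, the node is split at a threshold whose excess is within $1$ of the largest.
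- **(S2)** If $P(1)\ge2\alpha$ and $P(t)\le0$, the gain at $t$ depends only on the subsampled rows in the left child.

For (S1), note that $\Phi(G,H)/\delta$ is within $1/n$ of $(|G|-\alpha)_+$. So the gain divided by $\delta$ is within $3/n$ of
$$(|P(t)|-\alpha)_++(|P(1)-P(t)|-\alpha)_+-(|P(1)|-\alpha).$$
This is at most zero when the excess is zero. It equals $x+(x-\alpha)_+$ when the excess is $x>0$.

For (S2), note that $\Phi(G,H)=\delta(|G|-\alpha)-\delta^2(H+\lambda)/2$ when $|G|\ge2\alpha$. This applies to the parent and the right child. If the left child has $H$ subsampled rows, the gain is exactly $\Phi(P(t),H)-\delta P(t)+\delta^2H/2$.

**Step 2: A polynomial family of signals.** Let $\mathcal T\subset[0,1]$ consist of the multiples of $1/(4n)$, the observed coordinate values, and the pairwise midpoints of those values. Step functions below are taken right-continuous.

For $t\in\mathcal T$ and $0\le k\le\ell$, put
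$$J_k=[t-(2^k-1)\omega,\ t+(2^k-1)\omega),\qquad I_k=(J_{k+1}\setminus J_k)\cap[0,1).$$
The sets $I_k$ partition $[0,1)$. A *cusp at $t$* is a function
$$\sum_{k\ge1}\frac{2z_k}{a\sqrt{\ell2^k\omega}}\mathbf 1_{I_{k-1}},\qquad z_k\in\{0,1,\dots\},\quad\sum_kz_k^2\le C_1\ell.\tag{8}$$
The constant $C_1$ is fixed in Step 3 and does not depend on $a$. There are at most $2^{(C_1+2)\ell}$ such integer vectors. A cusp has squared $L^2$ norm at most $4C_1/a^2$, so its norm is at most $1/100$ for large $a$.

Let $t_0\in\mathcal T\cap[0,1/2]$. Let $\chi$ be a sum of four cusps, at $0$, $t_0$, $3/4$ and $1$, and of the bump $C_*\kappa\omega^{-1}\mathbf 1_{[t_0-\omega,t_0+\omega)}$. Then $\chi\ge0$ and $\|\chi\|_2\le1/20$. A *profile centered at $t_0$ with total $T\in[2,2m]$* has one of two forms:
$$\begin{aligned}\text{type I:}\quad&\varphi=-\chi\text{ on }[0,t_0),\qquad \chi+\beta\text{ on }[t_0,1);\\ \text{type II:}\quad&\varphi=\chi\text{ on }[0,t_0),\qquad-\chi-6\text{ on }[t_0,\tfrac34),\qquad\chi+\beta\text{ on }[\tfrac34,1).\end{aligned}$$
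In each case $\beta$ is chosen so that $\int_0^1\varphi=T$. We have $0\le\beta\le5m$ for type I and $0\le\beta\le20m$ for type II. Every construction below also has a *mirror image*, in which the two ends of the coordinate are exchanged.

We next define *states* $(A,B,g)$, where $B\subseteq A$ are boxes and $g$ is a step function. The state of length zero has $A=B=[0,1)^d$ and $g\equiv m+1$. Given a state, a coordinate $j$ not yet used, and a profile $\varphi$ with total $T=\int_Ag$, put
$$(g\oplus\varphi)(\mathbf x)=g(\mathbf x)+|B|^{-1}\mathbf 1_B(\mathbf x)\big(\varphi(x_j)-T\big).$$
If $\varphi$ has type I and $t\in\mathcal T$ is within $\omega$ of its center, then
$$\big(A\cap\{x_j\ge t\},\ B\cap\{x_j\ge2/3\},\ g\oplus\varphi\big)\tag{9}$$
is a state whose length is greater by one. The mirror step is also allowed. We use only states of length less than $m$.

Since $A$, $B$ and $g$ do not involve $x_j$,
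$$\int_{A\cap\{x_j<v\}}g\oplus\varphi=\int_0^v\varphi\qquad\text{for all }v\in[0,1].\tag{10}$$
Each step therefore changes the total $T$ by at most $1/20+5m\omega\le1/10$, and it stays in $[2,2m]$.

A *plan* is any function $g\oplus\varphi$ formed from a state and a profile of either type. It *continues* that state and all its predecessors. A plan continuing (9) differs from $g\oplus\varphi$ by terms supported in $\{x_j\ge2/3\}$, each of which integrates to zero over a later coordinate. Hence

- **(P)** every plan continuing (9) satisfies (10) and agrees with $g\oplus\varphi$ on $\{x_j<2/3\}$.

There are at most $n^{C_2}$ plans, with $C_2$ independent of $a$. Each has $L^2$ norm at most $C$ and is a combination of $O(\ell)$ box indicators with coefficients $O(\omega^{-1/2})$. It is constant on the cells of a partition into $O(\ell^m)$ boxes. Lemma 2(a) thus gives, for every plan $g$,
$$\sum_ig(\mathbf x^{(i)})^2\le Cn.\tag{11}$$

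**Step 3: Subsamples that imitate a plan.** Let $U_i$ be independent uniform variables on $[0,1]$. For a plan $g$, define
$$q_i=q+\frac Nn\,g(\mathbf x^{(i)})\psi_i,\qquad S(g)=\{i:U_i\le q_i\}.$$
Since $|q_i-q|=\tilde O(n^{-1/3})$, we have $0\le q_i\le\min(2q,1)$. Put
$$X(R)=\frac{G_{S(g)}(R)}N,\qquad Y(R)=\frac{qG(R)}N,\qquad Z(R)=\frac1N\sum\nolimits_R\xi_i\big(\mathbf 1(U_i\le q)-q\big).$$
Only $X$ depends on the plan. We claim that the following hold together on an event $\mathcal U$ of probability at least $1/2$.

- **(U1)** For each box $A$ with endpoints in $\mathcal T$, each $j$ and each $t\in\mathcal T$, there is a cusp $\chi_t$ at $t$ with $|Z(v)-Z(t)|\le|\int_t^v\chi_t|+\kappa$ for all $v$.
- **(U2)** For every plan and box, $|X(R)-\int_Rg-Z(R)-Y(R)|\le\kappa$.

To prove (U1), let $z_k$ be the least integer such that
$$N|Z(A\cap\{x_j\in I\})|\le z_k\sqrt{nq2^k\omega}\quad\text{for all intervals }I\subseteq I_k.$$
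The $z_k$ are independent. Lemma 2(a) and the maximal form of Bernstein's inequality give $\mathbb P(z_k>z)\le Ce^{-cz^2}$ for $z\le\ell$. By Chernoff's bound, $\sum_k\min(z_k,\ell)^2\le C_1\ell$ outside an event whose probability is an arbitrarily large negative power of $n$, if $C_1$ is large. This inequality also implies that no $z_k$ was truncated. Take a union bound over $A,j,t$.

Now use these $z_k$ in (8). Moving from $t$ toward $v$, the increment of $Z$ within $I_k$, for $k\ge1$, is at most the integral of the cusp over the component of $I_{k-1}$ just crossed. The increment within $I_0$ is at most $\sqrt{C_1\omega}/a\le\kappa$. This proves (U1).

To prove (U2), write $s_i=\mathbf 1(U_i\le q_i)$ and $s_i^0=\mathbf 1(U_i\le q)$. The error multiplied by $N$ is $T_1+T_2-T_3-T_4$, where
$$\begin{aligned}T_1&=\sum\nolimits_R\xi_i(q_i-q)-N\int_Rg,& T_2&=\sum\nolimits_R\xi_i(s_i-s_i^0-q_i+q),\\ T_3&=\sum\nolimits_Re_i(s_i-q_i),&T_4&=\sum\nolimits_Re_i(q_i-q).\end{aligned}$$
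We compare each term with $N\kappa=a\tau\sqrt{nq\ell\omega}\ge n^{3/10}$.

Lemma 2(a) gives $T_1=\tilde O(\omega^{-1/2})=\tilde O(n^{1/6})$. By (11), $T_2$ has variance $\tilde O(\sqrt n)$. Bernstein's inequality and a union bound over plans and boxes then give $T_2=\tilde O(n^{1/4})$.

In $T_3$, consider first the indices with $|e_i|\le\|e\|\sqrt{q/\ell}$. Bernstein's inequality and the same union bound limit their contribution to $C\sqrt{q\ell}\|e\|$. The remaining indices have $\sum|e_i|\le\|e\|\sqrt{\ell/q}$. For all plans and boxes they contribute at most $\sum|e_i|(\mathbf 1(U_i\le2q)+2q)$. By Markov's inequality, this is at most $40\sqrt{q\ell}\|e\|$ with probability at least $9/10$. Since
$$\|e\|\le\sqrt n\,\omega/\epsilon\le\sqrt{n\omega}/\epsilon,$$
we obtain $|T_3|\le N\kappa/2$ for large $a$.

For $T_4$, suppose first that $\omega\le n^{-1/10}$. Cauchy–Schwarz and (11) give $|T_4|\le CN\omega/\epsilon=o(N\kappa)$. If $\omega>n^{-1/10}$, apply Lemma 2(c) to the boxes making up $g\mathbf 1_R$. As $\|e\|\le C\sqrt n$ and $V_{\mathcal R}(e)\le Cn^{2/3}$, this gives $T_4=\tilde O(Nn^{-1/6}\omega^{-1/2})=o(N\kappa)$. This proves (U2).

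In Steps 4–6 we fix an outcome in $\mathcal U$ and assume:

- **(H)** For every plan $g$ and all feature draws, every node $A$ of the tree grown on $S(g)$ has $|G(A)|\le h$, or equivalently $|Y(A)|\le\kappa$.

We will deduce that $M(r)$ is small. Write $X_0(R)=\int_Rg+Z(R)$, so that $|X-X_0-Y|\le\kappa$. Constants in $O(\kappa)$ are absolute and independent of $C_*$. We now measure excess in units of $N$. Since $N\kappa\ge1$ and $\alpha=o(N)$, Step 1 applies with tolerance $\kappa$ whenever $|X(1)|\ge1/4$.

Call a state $(A,B,g)$ of length $k$ *reached* if, for every plan continuing it, $A$ is a node of depth $k$ when its coordinates are drawn in order along the path. The initial state is reached.

**Step 4: Testing a reached node.** We show that for a reached state and an unused coordinate $j$,
$$|Y(t)|=O(\kappa)\quad\text{for all }t\in[0,1].\tag{12}$$

First consider any plan, and a node of its tree of depth less than $D$, such that
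$$X_0(1)\ge\tfrac12,\qquad X_0(t_0)-O(\kappa)\le X_0(t)\le X_0(1)+O(\kappa)\quad\text{for all }t.\tag{13}$$
We claim that $Y(t_0)\ge-O(\kappa)$. Put $b=-X_0(t_0)$. Taking $t=0$ gives $b\ge-O(\kappa)$.

By (H), $X=X_0+O(\kappa)$ at $t=1$ and at the chosen threshold, if there is one. The excess at that threshold is therefore at most $b+O(\kappa)$. By (S1), every excess is at most $b+O(\kappa)$, whether or not the node is split. But the excess at $t_0$ is at least $-X(t_0)\ge b-Y(t_0)-\kappa$. This proves the claim. If (13) holds for $-X_0$, the same argument gives $Y(t_0)\le O(\kappa)$.

Return to the reached state, and let $t_0\in\mathcal T\cap[0,1/2]$. Build profiles from the cusps that (U1) supplies for $A$ and $j$. Under the plan $g\oplus\varphi$, equation (10) gives $X_0(t)=\int_0^t\varphi+Z(t)$, and $|Z(t)|\le1/20+\kappa\le0.06$.

On each interval in the definition of a profile, $\varphi$ has constant sign and $|\varphi|$ dominates the cusps at both endpoints. By (U1), $X_0$ lies between its two endpoint values there, up to $\kappa$, in the order given by that sign.

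A type I profile therefore satisfies (13). Hence $Y(t_0)\ge-O(\kappa)$. Since $|Y(1)|\le\kappa$, the mirror argument gives $Y(t)\le O(\kappa)$ on $\mathcal T\cap[1/2,1]$, and in particular at $t=3/4$.

Now use a type II profile. It gives $X_0(3/4)\le-1.3$, $X_0(1)\ge1.9$ and
$$X_0(3/4)-\kappa\le X_0(t)\le X_0(1)+\kappa\quad\text{for all }t.$$
The excess at $3/4$ is at least $-X_0(3/4)-O(\kappa)$. By (S1) and (H), the node is split at some $\hat t$ with
$$X_0(\hat t)\le X_0(3/4)+O(\kappa)\le-1.$$
As $X_0\ge-0.06$ on $[0,t_0]$, we have $\hat t>t_0$.

We also have $X_0(t)\le X_0(t_0)+\kappa$ for all $t\le\hat t$. For $t\le3/4$, this follows from the cusp at $t_0$. For $3/4\le t\le\hat t$, it follows from $\varphi\ge0$, which gives $X_0(t)\le X_0(\hat t)+0.12$.

Draw feature $j$ again in the left child, whose depth is at most $m<D$. Its partial sums are those of $A$ stopped at $\hat t$, so they satisfy (13) for $-X_0$. Thus $Y(t_0)\le O(\kappa)$. The mirror argument completes (12) for $t\in\mathcal T$. Every other threshold divides the data in the same way as some element of $\mathcal T$.

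**Step 5: Steering a split.** Take a reached state of length at most $m-2$, an unused coordinate $j$, and $t_0\in\mathcal T\cap[\omega,1/2]$. Let $\varphi$ be the type I profile used in Step 4. We show that (9) is reached for some threshold within $\omega$ of $t_0$.

Consider the plan $g\oplus\varphi$, or any plan continuing a state (9) formed from it. By (P), the function $X_0(t)$ is the same for all these plans. By (12), $X(t)=X_0(t)+O(\kappa)$ for all $t$. The bump has mass $C_*\kappa$ on each side of $t_0$, so
$$X(t)\ge X(t_0)+(C_*-O(1))\kappa\quad\text{whenever }|t-t_0|\ge\omega.\tag{14}$$
Taking $t=0$ gives $X(t_0)\le-(C_*-O(1))\kappa$. Also $X(t)\le X(1)+O(\kappa)$ for all $t$.

For large $C_*$, (S1) now forces a split at some $\hat t$ with $X(\hat t)\le X(t_0)+\kappa<0$. By (14), every threshold that divides the subsample as $\hat t$ does lies within $\omega$ of $t_0$. In particular, both subsampled values adjacent to $\hat t$ are below $2/3$.

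Thus $\hat t$ is the leftmost candidate of largest gain among those with $X(t)\le0$ and both adjacent values below $2/3$. By (S2), these candidates and their gains are determined by the subsampled rows in $A\cap\{x_j<2/3\}$. By (P), those rows are the same for all the plans under consideration. So they all give the same $\hat t\in\mathcal T$, and (9) is reached with $t=\hat t$.

Together with its mirror image, this places a split within $3\omega$ of any target in $[0,1]$. The path continues to the right of targets at most $1/2$, and to the left of the others.

**Step 6: From reached nodes to all boxes.** Fix a set $J$ of between $1$ and $m$ coordinates, and a point $\mathbf t\in[0,1]^J$. Define
$$Q(\mathbf v)=\bigcap_{j\in J:\,t_j\le1/2}\{x_j\ge v_j\}\ \cap\bigcap_{j\in J:\,t_j>1/2}\{x_j<v_j\},\qquad\gamma(\mathbf v)=G(Q(\mathbf v)).$$
Let $\mathcal C=\{\mathbf v\in[0,1]^J:\|\mathbf v-\mathbf t\|_\infty\le3\omega\}$. For each $j\in J$, apply Step 5 to the coordinates of $J\setminus\{j\}$ in turn, and then apply (12) to $j$. This yields a line in direction $j$ that meets $\mathcal C$ and on which $|\gamma|\le Ch$.

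A second difference of $\gamma$ in two distinct coordinates within $\mathcal C$ is, up to sign, a residual sum over a box of volume at most $36\omega^2$. By Lemma 2(a) and Cauchy–Schwarz, it is bounded in absolute value by
$$Cn\omega^2+C\sqrt n\,\omega\|e\|\le C\epsilon E.$$
Any increment of $\gamma$ in direction $j$ within $\mathcal C$ can be moved to the line above, one coordinate at a time. It is therefore at most $C(h+\epsilon E)$ in absolute value. Since $|\gamma|\le Ch$ somewhere in $\mathcal C$, we get $|\gamma(\mathbf t)|\le C(h+\epsilon E)$.

The indicator of any $R\in\mathcal R$ is a signed sum of at most $4^m$ indicators, each of a set $Q(\mathbf t)$ or of the whole cube. The cube is covered by (H). By (7), assumption (H) therefore implies
$$M(r)\le C'\epsilon\|e\|^2+C_{a,\epsilon}E_0,\tag{15}$$
where $C'$ is independent of $\epsilon$ and $a$.

**Step 7: Change of measure.** Suppose (15) fails. Since (15) does not involve the $U_i$, assumption (H) then fails at every outcome in $\mathcal U$. Let $\mathcal S$ be the set of subsamples that, for some feature draws, produce a node with $|G|>h$. By the pigeonhole principle, some fixed plan satisfies $\mathbb P(S(g)\in\mathcal S)\ge n^{-C_2}/2$.

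Let $S$ be the subsample drawn by the algorithm. By (11), the likelihood ratio of $S(g)$ with respect to $S$ has second moment
$$\prod_i\Big(1+\frac{(q_i-q)^2}{q(1-q)}\Big)\le\exp(Ca^2\ell).$$
Cauchy–Schwarz gives $\mathbb P(S\in\mathcal S)\ge n^{-C}$. The required feature draws have probability bounded below by a constant. Finally, a node with $|G|>h\ge2^{D+1}\alpha$ is a disjoint union of at most $2^D$ leaves, one of which has $|G|\ge2\alpha$. ∎

### A.4 Proofs of Theorems 2 and 3

In Steps 1–3, expectations are conditional on the data. Expectations over a single round are also conditional on the past.

**Step 1: A recursion.** Let $\mathcal E$ be $F$ plus a quantity depending only on the data. Suppose that for some $b$ depending only on the data, at every round,
$$\mathcal E\ge c\big(n^{1/3}(1+W)+n^{-2/3}\|r\|^2\big),\qquad\mathbb E(2\Delta-\Gamma)\le\rho(b-c\mathcal E).\tag{16}$$
By Lemma 1, the next value satisfies $0\le\mathcal E_+\le\mathcal E+\theta(\Delta-\Gamma)$. Since $\theta\le1/2$ and $0\le\Gamma\le1\le\mathcal E$,
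$$\mathcal E_+^2\le\mathcal E^2+\theta\mathcal E(2\Delta-\Gamma)+\Delta^2.$$
By (5) and (16), $\mathbb E\Delta^2\le C\rho n^{-1/6}\mathcal E^2$. Hence $\mathbb E\mathcal E_+^2\le(1-c\rho)\mathcal E^2+C\rho b^2$. Iterating and using $\rho K\ge\ell^2$ gives
$$\mathbb E\mathcal E_K^2\le e^{-c\ell^2}\mathcal E_0^2+Cb^2.\tag{17}$$

**Step 2: A bound for arbitrary data.** Put $F_0=\|y-\bar y\|^2/2$. Since $\langle r,f-\bar y\rangle\le F_0-\|r\|^2/2$, Lemma 1 gives
$$\mathbb E\Delta\le\rho(F_0-\tfrac34F).\tag{18}$$
Applying (17) with $\mathcal E=F+n$ yields
$$\mathbb EF_K^2\le C(F_0+n)^2.\tag{19}$$

**Step 3: The bound on $\Omega$.** Put $e=f-f^*$ and $\mathcal Q=\|e\|^2+\alpha W+E_0$. We have $V_{\mathcal R}(e)\le W+V$, $F_0\le Cn$ and
$$F-\tfrac12\|\xi\|^2=\tfrac12\|e\|^2-\langle\xi,e\rangle+\alpha W.$$
By Lemma 2(b) and $\alpha\le E_0$, for a large constant $C_3$ the quantity $\mathcal E=F-\frac12\|\xi\|^2+C_3E_0$ satisfies $\mathcal Q/4\le\mathcal E\le C\mathcal Q$. Since $\|r\|^2\le Cn+2\|e\|^2$, the first condition in (16) holds.

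Write $f^*=c+\int\mathbf 1_R\,d\mu$ with $\|\mu\|_{\rm TV}\le V+1$. Then $|\bar y-c|\le V+2$, so $\langle r,f^*-\bar y\rangle\le V_1M(r)$ with $V_1=2V+3$. Also
$$\langle r,f-\bar y\rangle=\langle r,f^*-\bar y\rangle+\langle\xi,e\rangle-\|e\|^2.$$
Lemmas 1 and 2(b) therefore give
$$\mathbb E\Delta\le\rho\big(V_1M(r)-\mathcal Q/2+CE_0\big).\tag{20}$$

We claim that
$$\mathbb E(2\Delta-\Gamma)\le\rho(CE_0-\mathcal Q/4).\tag{21}$$
Choose a large constant $C_4$, and then a large constant $C_5$. There are three cases.

*Case 1: $\mathcal Q\ge C_4n$.* Since $F\ge\mathcal Q/4-C_3E_0$, inequality (18) gives $\mathbb E\Delta\le-\rho\mathcal Q/8$. This implies (21).

*Case 2: $V_1M(r)\le\mathcal Q/4+C_5E_0$.* Here (21) follows from (20).

*Case 3: neither holds.* By Markov's inequality, with probability at least $1/2$ the dropped trees satisfy $\|u\|_\infty\le W_u\le2\rho W\le1/n$. On this event,
$$M(r+u)\ge M(r)-1,\qquad\|e-u\|^2\le2\|e\|^2+1,\qquad V_{\mathcal R}(e-u)\le W+V.$$
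For large $C_5$, Theorem 1 applies to $f-u$ with $\epsilon=1/(8V_1)$ and $C_0=3C_4$. A leaf with $|G|\ge2\alpha$ has score at least $\delta\alpha/2$. Hence $\mathbb E\Gamma\ge n^{-C_6}$, with $C_6$ independent of $\rho$. By (18), $\mathbb E\Delta\le C\rho n$. As $\mathcal Q<C_4n$, inequality (21) holds whenever $\rho\le n^{-C_6-2}$.

Thus (16) holds with $b=CE_0$. Since $\mathcal E_0\le Cn$, inequality (17) gives
$$\mathbb E\mathcal Q_K^2\le CE_0^2\quad\text{on }\Omega.\tag{22}$$

**Step 4: Conclusion.** On $\Omega$, Lemma 2(d) and (22) bound $n$ times the conditional risk by
$$CE_0+Cn^{1/5}(1+E_0^2/\alpha^2)\le CE_0,$$
because $E_0/\alpha$ is a power of $\ell$.

For any data, $\|\hat f_K-f^*\|_\infty\le F_K/\alpha+2V+2+|\bar\xi|$. By (19) and Cauchy–Schwarz, the complement of $\Omega$ contributes at most $Cn^2\,\mathbb P(\Omega^c)^{1/2}\le Cn^{-3}$ to the risk. The risk is therefore at most $CE_0/n$, which proves Theorem 2.

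Finally, on $\Omega$, Lemma 2(b) shows that the infimum in Theorem 3 is at least $\frac12\|\xi\|^2-CE_0$. By (22), the conditional mean of $F_K$ is at most $\frac12\|\xi\|^2+CE_0$. Off $\Omega$ the gap is at most $F_K$, and its contribution is negligible by (19). This proves Theorem 3. ∎
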